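\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{{\sf Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Clamped plates under positive Ricci curvature]{Rayleigh's conjecture for clamped plates under positive Ricci curvature: up to half the volume in all dimensions, and all volumes in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact $n$-dimensional Riemannian manifold with Ricci curvature at least $(n-1)\kappa>0$. For every $n\geq4$ we prove that a clamped plate occupying at most half of $M$ has fundamental tone at least that of the spherical cap with the same volume fraction. The inequality is rigid, and it improves by an explicit factor depending on the diameter. In dimension four we remove the volume restriction, which settles the conjecture in that dimension. The proof combines Bochner's formula with the L\'evy--Gromov inequality, applied to a homogeneous function of $|u|$ and $|\nabla u|$. We also show that for $n\geq5$ the classical reduction to two caps is not sharp at any volume. In those dimensions we do not settle the case of plates occupying more than half of $M$.
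\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected $n$-dimensional Riemannian manifold without boundary, with $\Ric_{(M,g)}\geq(n-1)\kappa>0$. The fundamental tone of a clamped plate $\Omega\subset M$ is
\[
\Lambda_g(\Omega)=\inf_{u\in W_0^{2,2}(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta_gu)^2\dd v_g}{\int_\Omega u^2\dd v_g}.
\]
Let $\mathbb S^n_\kappa$ be the sphere of curvature $\kappa$. Let $\Omega^\star\subset\mathbb S^n_\kappa$ be a cap occupying the same fraction of the total volume as $\Omega$ does in $M$, and write $\Lambda_\kappa(\Omega^\star)$ for its fundamental tone. Rayleigh's conjecture in this setting is the inequality
\begin{equation}\label{conj}
\Lambda_g(\Omega)\geq\Lambda_\kappa(\Omega^\star).
\end{equation}

\subsection{Historical background}

The main difficulty is that a first eigenfunction may change sign. In $\mathbb R^n$, Talenti \cite{Ta} symmetrized its positive and negative parts separately and reached a problem on two balls. This led to the proofs of Nadirashvili \cite{Na} for $n=2$ and of Ashbaugh and Benguria \cite{AB} for $n=2,3$. Ashbaugh and Laugesen \cite{AL} showed that the two-ball problem is not sharp for $n\geq4$.

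The remaining Euclidean dimensions were treated in 2026, by Suragan \cite{Su} and by Dai, Sun and Zhang \cite{DSZ1} for $n=4,5$, and by Dai, Sun and Zhang \cite{DSZ2} for $n\geq6$. These works symmetrize a function of $|u|$ and $|\nabla u|$, an idea introduced by Tang and Zhang \cite{TZ} for the buckling problem. Mortazavi \cite{Mo} extended it to loaded plates.

In positive curvature, Krist\'aly \cite{Kr} carried out Talenti's reduction with the L\'evy--Gromov inequality. His main theorem \cite[Theorem 1.3]{Kr} states \eqref{conj} whenever $V_g(\Omega)>v_nV_g(M)$. Here $v_2=v_3=0$, while $v_n>0$ for $n\geq4$. The values of $v_n$ computed there range from $0.0763$ for $n=4$ to $0.4252$ for $n=1000$, and they suggest that $v_n\leq1/2$. Smaller plates in dimensions $n\geq4$ were left open. For non-negative curvature see also Krist\'aly and Mondino \cite{KM}.

\subsection{Main results}

Our first theorem covers every volume fraction up to $1/2$. Put $d=\sqrt\kappa\,{\rm diam}(M,g)\leq\pi$ and
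\[
D_g=\left(\frac{\int_0^{\pi/2}\cos^{n-1}t\dd t}{\int_0^{d/2}\cos^{n-1}t\dd t}\right)^{1/n}\geq1 .
\]

\begin{theorem}[Plates of at most half the volume]\label{T1}
Let $n\geq4$ and $\Ric_{(M,g)}\geq(n-1)\kappa>0$. If $\Omega\subset M$ is a non-empty open set with $V_g(\Omega)\leq\frac12V_g(M)$, then
\[
\Lambda_g(\Omega)\geq D_g\,\Lambda_\kappa(\Omega^\star)\geq\Lambda_\kappa(\Omega^\star).
\]
For smooth $\Omega$, equality holds in \eqref{conj} if and only if $(M,g)$ is isometric to $\mathbb S^n_\kappa$ and $\Omega$ is a cap.
\end{theorem}

In dimension four we obtain the whole conjecture; that is, one may take $v_4=0$.

\begin{theorem}[All plates in dimension four]\label{T2}
Let $n=4$ and $\Ric_{(M,g)}\geq3\kappa>0$. Then \eqref{conj} holds for every smooth domain $\Omega\subset M$ with $0<V_g(\Omega)<V_g(M)$. Equality holds if and only if $(M,g)$ is isometric to $\mathbb S^4_\kappa$ and $\Omega$ is a cap.
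\end{theorem}

Together with the theorem of \cite{Kr} as stated, Theorem \ref{T1} would give \eqref{conj} for all volumes in every dimension in which $v_n\leq1/2$. We do not draw this conclusion. The proof in \cite{Kr} goes through inequality (6.3) of that paper, which says that the two-cap problem is minimized by a single cap. Proposition \ref{Pgap} below shows that this inequality fails for $n\geq5$, at every volume. We therefore regard \eqref{conj} as open when $n\geq5$ and $V_g(\Omega)>\frac12V_g(M)$. From \cite{Kr} we use only the reduction to two caps, which is not affected, and only for Theorem \ref{T2}.

The scheme of the proof of Theorem \ref{T1} is the Euclidean one of \cite{DSZ2}. From that paper we take the homogeneous transformation, the divergence term, and the reduction to a two-point inequality. We also take the idea of proving this inequality with two weights, one of them corrected near the boundary. As in \cite{DSZ2}, level sets are paired with radii in the manner of Bucur and Daners \cite{BD}. The nodal set is handled as in \cite{Su}.

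The new work lies in the analysis of the mode of a cap. There is no scaling on the sphere, so the estimates must hold for all radii as well as all dimensions, and the curvature contributes terms of both signs. We obtain them from first order differential inequalities, without expansions of special functions.

\textit{Plan of the paper.} Section \ref{S2} describes the mode of a cap, and Section \ref{S3} proves the two-point inequality. Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} treats the two-cap problem and proves Theorem \ref{T2}.

\section{Preliminaries}\label{S2}

\subsection{Normalization and isoperimetry}

By scaling we take $\kappa=1$. For $r\in(0,\pi)$ write
\[
s=\sin r,\qquad c=\cos r,\qquad \gamma=\cot r,\qquad \sigma=s^{n-1},\qquad V(r)=\int_0^r\sigma .
\]
Let $\m$ be the multiple of $v_g$ with total mass $V(\pi)$. Integrals over $M$ and perimeters refer to $\m$. The radius $R$ of $\Omega^\star$ is given by $V(R)=\m(\Omega)$.

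We use the L\'evy--Gromov inequality in the form due to B\'erard, Besson and Gallot \cite{BBG}:
\begin{equation}\label{LG}
\Per(A)\geq D_g\,\sigma(\rho)\qquad\text{whenever }\m(A)=V(\rho).
\end{equation}
By Cheng's theorem \cite{Ch}, $D_g=1$ only for the round sphere.

On radial functions the Laplacian of the sphere is $\Delta\phi=\phi''+(n-1)\gamma\phi'$. Differentiating gives
\begin{equation}\label{comm}
\big(s^{n+1}(\phi'/s)'\big)'=s^{n}\big(n\phi'+(\Delta\phi)'\big).
\end{equation}
For $\lambda>0$, let $\varphi$ and $\psi$ be radial solutions of $\Delta\varphi=-\lambda\varphi$ and $\Delta\psi=\lambda\psi$ that are regular and positive at $r=0$. Note that $\psi,\psi'>0$ on $(0,\pi)$.

\subsection{The mode of a cap}

Until the end of Section \ref{S4} we assume that $n\geq4$ and $R\leq\pi/2$.

Let $\lambda_D$ be the first Dirichlet eigenvalue of the cap. Then $\lambda_D\geq n$, the value for the hemisphere. Let $\lambda_N$ be the least $\lambda$ for which $\varphi'$ vanishes somewhere in $(0,R]$. Then $\lambda_N>\lambda_D$, and for $\lambda=\lambda_N$ we have $\varphi'(R)=0$ and $\varphi(R)<0$. Hence $(\varphi\psi'-\varphi'\psi)(R)$ is positive for $\lambda=\lambda_D$ and negative for $\lambda=\lambda_N$.

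Fix a zero $\lambda\in(\lambda_D,\lambda_N)$ of this expression. Then $\lambda>n$, $\varphi'<0$ on $(0,R]$, and $\varphi(R)<0$. Multiplying $\psi$ by a positive constant, we arrange that $U=\varphi+\psi$ satisfies
\[
\Delta^2U=\lambda^2U,\qquad U(R)=U'(R)=0 .
\]
In particular $\Lambda_1(\Omega^\star)\leq\lambda^2$. Put
\[
P=-U'=-\varphi'-\psi',\qquad Z=(\Delta U)'=\lambda(\psi'-\varphi').
\]
By \eqref{comm} and $\lambda>n$, the positive function $-\varphi'/s$ is strictly decreasing and the positive function $\psi'/s$ is strictly increasing. They agree at $R$. Therefore $U,P,Z>0$ on $(0,R)$, and we may define
\begin{equation}\label{vars}
\theta=\frac UP,\qquad Q=\frac ZP,\qquad X=\gamma-\frac{P'}P,\qquad Y=\gamma-\frac{Z'}Z .
\end{equation}
We also use the abbreviations
\begin{gather*}
a=\theta X,\qquad \beta=1-a,\qquad b=\beta+\gamma\theta,\qquad \tau=\theta/\gamma,\\
\iota=\frac{\lambda^2\theta}{Q},\qquad \chi=\frac{Q-n}{X}-(n+2)\gamma,\qquad \omega=\chi+Y .
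\end{gather*}
The equation $Z'+(n-1)\gamma Z=\lambda^2U$ and \eqref{comm} give
\begin{gather}
Y+\iota=n\gamma,\qquad \theta'=-b,\qquad Q'=Q(X-Y),\label{ode1}\\
X'=X(X+\chi+\gamma),\qquad Y'=Y^2-(n+1)\gamma Y-n+\lambda^2/Q .\label{ode2}
\end{gather}
It follows that $Q=n+X(\omega+\iota+2\gamma)$ and that
\begin{align}
a'&=X(2a-1)+a\chi,\label{odea}\\
\chi'+\big(\chi+(n+3)\gamma\big)\chi&=2n+2-QY/X,\label{odechi}\\
\omega'+\big(\chi+(n+3)\gamma\big)\omega&=2+n(1-Y/X)+(\lambda^2/Q)(1-\theta Y).\label{odeom}
\end{align}

At $r=0$ the functions $U$, $P/s$, $Z/s$ are smooth, even and positive. Thus $r\theta$ has a positive limit, $X'(0)=(Q(0)-n)/(n+2)>0$, and $X,Y,\chi=O(r)$. At $r=R$ we have $U''(R)=2\lambda\psi(R)>0$. Thus $\theta\sim(R-r)/2$ and $X\sim1/(R-r)$, the ratio $Q/X$ has a positive limit, and $a,b\to1/2$.

\begin{lemma}\label{Lmode}
The following inequalities hold on $(0,R)$.
\begin{itemize}
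\item[(i)] $X>0$, $Q>\lambda$ and $0\leq QY<\lambda X$. In particular $0\leq Y<X$.
\item[(ii)] $0<\tau<1$ and $0<a<1$.
\item[(iii)] $\omega>2X/Q$. In particular $Q>2\gamma X$.
\item[(iv)] $2a\geq(1-\tau)^2$, \ $1-2a\leq Q/(2X^2)$ \ and \ $2a-1\leq n\gamma\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two elementary principles for a $C^1$ function $G$ on $(0,R)$.
\begin{itemize}
\item[(F)] If $G'+AG>0$, and both $G$ and $A-(n+3)/r$ are bounded near $0$, then $G>0$. This follows with an integrating factor.
\item[(B)] If $\liminf_{r\to R}G\geq0$ and $G'\leq0$ wherever $G<0$, then $G\geq0$.
\end{itemize}

(i) The monotonicity of $\varphi'/s$ and $\psi'/s$ shows that $X>0$, that $Q>\lambda$, and that $Q$ is increasing. The function $(Z-\lambda P)/s=2\lambda\psi'/s$ has positive derivative, which means that $QY<\lambda X$.

By \eqref{comm}, the function $s^{n+1}(Z/s)'=-s^nZY$ has derivative $s^nZ(n-\lambda^2/Q)$. This derivative changes sign at most once, from negative to positive. The function vanishes at $0$ and is non-positive at $R$, since $Y(R)=n\cot R\geq0$. Hence $Y\geq0$.

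(ii) We have $(s(\gamma-\theta))'=-sa<0$, and $s(\gamma-\theta)\to\cos R\geq0$ as $r\to R$. So $\theta<\gamma$. Next, \eqref{ode2} and \eqref{odechi} give
\[
(X+\chi)'+\big(\chi-X+(n+3)\gamma\big)(X+\chi)=2\gamma X+n+2+Q(1-Y/X)>0 .
\]
By (F), $X+\chi>0$. Thus $\beta'=X\beta-a(X+\chi)$ is negative wherever $\beta\leq0$. Since $\beta\to1/2$ at $R$, we get $\beta>0$.

(iii) Let $\xi=\lambda/Q\in(0,1)$. By \eqref{ode1} and \eqref{ode2},
\[
(X/Q)'+\big(\chi+(n+3)\gamma\big)X/Q=2-2n/Q-a\xi^2 .
\]
Put $G=\omega-2X/Q$. Using \eqref{odeom}, $Y/X<\xi$ and $\lambda>n\geq2$, we obtain
\[
G'+\big(\chi+(n+3)\gamma\big)G>-2+2(1-\xi)+2\xi(1-a\xi)+2a\xi^2=0 .
\]
Now apply (F).

(iv) Write $T=\tan r$. By \eqref{odechi},
\[
(2T-\chi)'+\big(\chi+2T+(n+3)\gamma\big)(2T-\chi)=6+6T^2+QY/X>0,
\]
so $\chi<2T$ by (F). We apply (B) to three functions, each of which has a non-negative limit at $R$.

First let $G=2a-(1-\tau)^2$. We have $\tau'=T(\tau-\beta)$ and $X=aT/\tau$. Where $G<0$, \eqref{odea} gives
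\[
\frac{G'}{2T}<a(\tau-2)+2a+(1-\tau)(\tau-\beta)=a-(1-\tau)^2<0 .
\]

Next let $G=2a-1+Q/(2X^2)$. The logarithmic derivative of $Q/X^2$ is $-(X+\chi)-\omega-2\gamma<0$. Where $G<0$ we have $2a<1$, and so $G'<-Q/X+2a\chi<0$ because $\chi<Q/X$.

Finally let $G=n\gamma\theta-(2a-1)$. The function $\gamma\theta$ is decreasing, and $\chi=\omega-Y>-n\gamma$. Where $G<0$ we therefore have $G'<-2a(n\gamma+\chi)<0$.
\end{proof}

\section{A two-point inequality for the mode}\label{S3}

\subsection{Statement}

On $(0,R)$ define the positive functions
\begin{gather*}
L=X+\gamma+\theta Q,\qquad \Pi=bQ+s^{-2},\\
\Sigma=X'+\theta Q'=(X-Y)L+X\omega+\gamma Y,\qquad H=\Sigma+\Pi .
\end{gather*}
Then $L'=\Sigma-\Pi$, and direct substitution gives
\begin{equation}\label{alg}
\begin{gathered}
(X-\gamma)L+\Pi=X^2+Q+1,\\
bL-\theta\Pi=\beta X+\gamma-\theta,\qquad \gamma L-\Pi=\gamma X-\beta Q-1 .
\end{gathered}
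\end{equation}
Set
\begin{gather*}
f(r)=\exp\int_r^R\frac\Pi L,\qquad y=\frac{X^2+Q+1}{L},\qquad h=\frac L{f^2},\qquad K=h'+(n-1)\gamma h,\\
E_0=L-\frac{\theta\Pi}b=X+\gamma-\frac{\theta}{s^2b},\qquad \Gamma=n+1-n\gamma^2-\lambda^2\theta^2 .
\end{gather*}
The integrand $\Pi/L$ is bounded near $R$. By \eqref{alg} and Lemma \ref{Lmode}(ii), $E_0>0$.

\begin{lemma}\label{LK}
We have $h'=H/f^2>0$ and
\begin{equation}\label{Kid}
K=2hy-\frac{X^2+2\gamma X+\Gamma}{f^2},\qquad K'=2yh'>0 .
\end{equation}
The limit $f_0=\lim_{r\to0}f/\theta$ exists and is positive. The functions $h$ and $K$ extend continuously to $r=0$, with $h(0)=0$ and $K(0)f_0^2>\lambda^2$.
\end{lemma}

\begin{proof}
The formula for $h'$ follows from $L'=\Sigma-\Pi$. By \eqref{ode1},
\[
H=X'+s^{-2}+Q-(n-1)\gamma\theta Q+\lambda^2\theta^2 .
\]
Inserting $X'=X^2-(n+1)\gamma X+Q-n$ gives the first identity in \eqref{Kid}.

In terms of the mode,
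\[
P^2H=UZ'+PZ+P'^2-PP'',\qquad P^2L=UZ-PP'+2\gamma P^2 .
\]
Differentiate the first expression, using $Z'=\lambda^2U-(n-1)\gamma Z$ and $P''=-Z-(n-1)(\gamma P'-P/s^2)$. This yields
\[
(P^2H)'+(n-1)\gamma P^2H-(n-1)P^2L/s^2=0 .
\]
Since $y=X-\gamma+\Pi/L$, the left side equals $P^2f^2(K'-2yh')$. This proves the second identity.

Near $0$ we have $(\log(f/\theta))'=1/\theta-y=O(r)$, so $f_0$ exists and $h=O(r)$. Finally, \eqref{Kid} gives $K(0)f_0^2=\lambda^2+n\lim_{r\to0}\tau^{-2}$.
\end{proof}

\begin{proposition}\label{Ptwo}
For all $r\in(0,R)$ and $\rho\in[0,R)$,
\begin{equation}\label{two}
K(\rho)\geq K(r)+2y(r)\big(h(\rho)-h(r)\big)+\Big(\frac{E_0f}{L}\Big)^2(r)\,\big(h(\rho)-h(r)\big)^2 .
\end{equation}
\end{proposition}

To prove this we replace $E_0$ by larger weights. For a positive $C^1$ function $E$ on $(0,R)$ put
\[
\mathcal A_E=EE'L-E^2\Sigma,\qquad \mathcal B_E=L^2y'-E^2H,\qquad \mathcal C_E=\mathcal B_E-\mathcal A_E .
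\]
By \eqref{Kid}, $2hy'$ is the derivative of $(X^2+2\gamma X+\Gamma)/f^2$. Hence
\begin{equation}\label{CE}
\mathcal C_E=\tfrac12L\,\Gamma_E'+\Pi\,\Gamma_E,\qquad\text{where }\Gamma_E=X^2+2\gamma X+\Gamma-E^2 .
\end{equation}
We use three weights:
\[
E_*^2=X^2+2\gamma X,\qquad E_1=X+\frac{\gamma-\theta}{1+\gamma\theta},\qquad E_2^2=E_*^2-\zeta^2,\quad\text{where }\zeta=(\gamma-\lambda\theta)_+ .
\]

\subsection{Estimates for the weights}

\begin{lemma}\label{Lorder}
We have $E_0\leq E_1\leq E_*$ and $E_0^2\leq E_2^2\leq E_*^2$.
\end{lemma}

\begin{proof}
Write $E_1=X+\gamma-\mu$ with $\mu=\theta/(s^2(1+\gamma\theta))$. Since $b<1+\gamma\theta$, we have $E_0\leq E_1$. By Lemma \ref{Lmode}(iv),
\[
E_1^2-E_*^2=\frac{\gamma^2(1-\tau)^2}{(1+\gamma\theta)^2}-\frac{2a}{s^2(1+\gamma\theta)}\leq0 .
\]

It remains to show that $E_0^2\leq E_2^2$ where $\zeta>0$, that is, where $\ell:=\lambda\tau<1$. Since $E_0-X=\gamma(\beta-\tau)/b$, the claim reads
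\begin{equation}\label{claim}
c^2(\beta-\tau)^2+c^2(1-\ell)^2b^2\leq2ab .
\end{equation}
At such a point $\iota<\lambda\gamma/Q<\gamma$, so $Y>(n-1)\gamma$. Lemma \ref{Lmode}(i) and (iii) then give $\lambda>2\gamma Y>6\gamma^2$. Therefore $\gamma\theta=\ell\gamma^2/\lambda\leq\ell/6$. Also $\tau\leq\ell/4$, because $\lambda>4$. By Lemma \ref{Lmode}(iv), $2\beta\leq1+2\tau$. Hence $2b\leq1+\ell$, and so
\[
(1-\ell)^2b\leq\tfrac12(1-\ell).
\]

Suppose that $a\leq1/2$. Then $0\leq\beta-\tau\leq\beta(1-\tau)$, so $(\beta-\tau)^2\leq2a\beta^2\leq2ab\beta$. Moreover $\frac12(1-\ell)\leq\frac12(1-\tau)^4\leq2a^2$. The left side of \eqref{claim} is thus at most $2ab(\beta+a)=2ab$.

Suppose that $a\geq1/2$. Then $(1-\ell)^2b^2\leq ab$, and
\[
c^2(\beta-\tau)^2\leq\max\{\beta^2,\ \tau\gamma\theta\}\leq ab .
\]
Again \eqref{claim} follows.
\end{proof}

\begin{lemma}\label{LA}
We have $\mathcal A_{E_1}\geq0$.
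\end{lemma}

\begin{proof}
Differentiation gives
\[
(E_1-X)'=-\mu\,\frac{X+\theta-\gamma}{1+\gamma\theta}\geq-\frac{\mu X}{1+\gamma\theta}.
\]
We also have $X'=(X+\gamma)(X-Y)+X\omega+\gamma Y$ and $L-E_1=\theta Q+\mu$. Using first $X>Y$ and then $\omega Q>2X$, we find
\begin{align*}
\frac{\mathcal A_{E_1}}{E_1}&=L\big(\mu(X-Y)+(E_1-X)'\big)+(X\omega+\gamma Y)(\theta Q+\mu)\\
&\geq-\frac{\mu YL}{1+\gamma\theta}+(X\omega+\gamma Y)(\theta Q+\mu)\\
&\geq\theta Y\left(2X+\gamma Q-\frac{X+\theta Q}{s^2(1+\gamma\theta)^2}\right).
\end{align*}
Now $s^2\gamma(1+\gamma\theta)^2\geq\theta+s^2(\gamma-\theta)+c^2\theta$. It therefore suffices to prove that
\[
2s^2X+\big(s^2(\gamma-\theta)+c^2\theta\big)Q\geq X .
\]
This is clear if $s^2\geq1/2$. If $s^2\leq1/2$, the second term is at least $s^2\gamma Q>2c^2X\geq X$.
\end{proof}

\begin{lemma}\label{LC}
We have $\mathcal C_{E_2}>0$.
\end{lemma}

\begin{proof}
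By \eqref{CE} and \eqref{alg},
\begin{equation}\label{Cstar}
\mathcal C_{E_*}=\lambda^2\theta(\beta X+\gamma-\theta)+n\gamma^2(\gamma X-\beta Q)+n\gamma(X+\theta Q)+(n+1)\Pi .
\end{equation}
We have $n\gamma Q=QY+\lambda^2\theta$. So Lemma \ref{Lmode}(i) gives
\[
n\gamma^2\beta Q\leq\gamma\beta\lambda X+\lambda^2\theta\gamma,\qquad \lambda^2\theta^2\leq n\gamma\theta Q .
\]
Consequently
\[
\mathcal C_{E_*}\geq\lambda\beta X(\lambda\theta-\gamma)+n\gamma X/s^2+(n+1)\Pi .
\]
Where $\zeta>0$ we have $\zeta'=\lambda b-s^{-2}$. Using \eqref{CE}, \eqref{alg}, $\theta<\gamma$ and $\zeta\leq\gamma$, we get
\begin{align*}
\mathcal C_{E_2}-\mathcal C_{E_*}=\zeta\zeta'L+\zeta^2\Pi
&=\zeta\big(\lambda(\beta X+\gamma-\theta)-X/s^2-\theta Q+\gamma\beta Q\big)\\
&\geq\lambda\beta X\zeta-\gamma X/s^2-\gamma\theta Q .
\end{align*}
Add the two estimates, and note that $\lambda\theta-\gamma+\zeta\geq0$ and $\gamma\theta Q\leq\Pi$.
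\end{proof}

\begin{lemma}\label{LB}
We have $\mathcal B_{E_*}>0$. Hence $\mathcal B_{E_1}>0$ and $\mathcal B_{E_2}>0$.
\end{lemma}

\begin{proof}
From $E_*E_*'=(X+\gamma)X'-X/s^2$ we obtain
\[
\mathcal A_{E_*}=X\big((X\omega+\gamma Y)(\theta Q-\gamma)+(\gamma\omega-1)L\big).
\]
Add \eqref{Cstar}, and substitute $n\gamma=Y+\iota$ and $\lambda^2\theta=\iota Q$. The result is
\begin{align*}
\mathcal B_{E_*}={}&(\omega\theta Q-1)X(X+\gamma)+n\gamma X+\gamma^2X(\omega+\iota)+\lambda^2a\beta+(n+1)s^{-2}\\
&+Q\big(\gamma Y(2a-1+2\tau)+\iota(\gamma a+\theta)+\gamma\theta+(n+1)\beta-a\big).
\end{align*}
By Lemma \ref{Lmode}(iii), $\omega\theta Q>2a$. Dropping positive terms gives
\[
\mathcal B_{E_*}>(2a-1)X^2+Q\big(\gamma Y(2a-1+2\tau)+\iota\theta+(n+1)\beta-a\big).
\]

We now use Lemma \ref{Lmode}(iv). If $a\leq1/2$, then $2a-1+2\tau\geq0$, $(2a-1)X^2\geq-Q/2$ and $(n+1)\beta-a\geq n/2$. So the right side is positive. If $a\geq1/2$, then
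\[
\gamma Y(2a-1+2\tau)+\iota\theta\geq n\gamma\theta\geq2a-1,
\]
so the right side is at least $n\beta Q>0$.

The last assertion follows from $E_1,E_2\leq E_*$ and $H>0$.
\end{proof}

\subsection{Proof of Proposition \ref{Ptwo}}

By continuity we may assume that $\rho>0$. Put $h_1=h(\rho)$ and
\[
\Psi_E=K+2y(h_1-h)+(Ef/L)^2(h_1-h)^2 .
\]
Then $\Psi_E(\rho)=K(\rho)$. Since $K'=2yh'$ and $(\log(f/L))'=-\Sigma/L$,
\[
\Psi_E'=\frac{2(h_1-h)}{L^2}\Big(\mathcal B_E+\Big(\frac{h_1}h-1\Big)\mathcal A_E\Big)
=\frac{2(h_1-h)}{L^2}\Big(\frac{h_1}h\,\mathcal B_E+\Big(1-\frac{h_1}h\Big)\mathcal C_E\Big).
\]

On $(0,\rho)$ we have $h<h_1$. There the first form, with Lemmas \ref{LA} and \ref{LB}, shows that $\Psi_{E_1}$ increases. On $(\rho,R)$ we have $h>h_1$. There the second form, with Lemmas \ref{LC} and \ref{LB}, shows that $\Psi_{E_2}$ decreases. By Lemma \ref{Lorder},
\[
\Psi_{E_0}(r)\leq\min\{\Psi_{E_1}(r),\Psi_{E_2}(r)\}\leq K(\rho),
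\]
which is \eqref{two}.\qed

\section{Plates of at most half the volume: proof of Theorem \ref{T1}}\label{S4}

\subsection{The transformation and a pointwise inequality}

Since $\theta'=-b<0$, the function $\theta$ maps $(0,R)$ bijectively onto $(0,\infty)$. For $v,p>0$, let $r$ be given by $\theta(r)=v/p$, and define
\[
F(v,p)=pf(r),\qquad q(v,p)=p\cot r .
\]
Both functions are homogeneous of degree one, and
\begin{equation}\label{grad}
F_v=\frac{f\Pi}{Lb},\qquad F_p=\frac{fE_0}L,\qquad q_v=\frac1{s^2b},\qquad q_p=\gamma-\frac\theta{s^2b}=E_0-X .
\end{equation}
These derivatives are bounded. This follows from the endpoint behavior recorded in Section \ref{S2}, from $f\sim f_0\theta$ at $0$, and from $0<E_0\leq E_*$. So $F$ and $q$ extend to Lipschitz functions on $[0,\infty)^2$, with
\[
F(0,p)=p,\qquad F(v,p)\geq F(v,0)=f_0v,\qquad q\geq0 .
\]
The last inequality uses $R\leq\pi/2$.

Fix $u\in C_c^\infty(\Omega)$, and put $p=|\nabla u|$, $w=F(|u|,p)$ and $q=q(|u|,p)$. These functions are Lipschitz and compactly supported in $\Omega$. Define
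\[
\mathcal L=|\nabla^2u|^2+(n-1)p^2-\lambda^2u^2+\sgn(u)\dv(2q\nabla u).
\]

\begin{lemma}\label{Lpt}
At almost every point of $M$, for all $\rho\in[0,R)$,
\begin{equation}\label{pt}
\mathcal L\geq2h(\rho)\,w|\nabla w|-K(\rho)\,w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Almost everywhere on $\{p=0\}$ we have $\nabla^2u=0$, $\nabla w=0$ and $w=f_0|u|$. There \eqref{pt} follows from $K(\rho)f_0^2>\lambda^2$. The set $\{u=0,\ p>0\}$ is null. Since $\mathcal L$ and $w$ are unchanged when $u$ is replaced by $-u$, it remains to consider a point where $u>0$ and $p>0$.

At such a point, evaluate all radial functions at the radius $r$ with $\theta(r)=u/p$. Let $\nu=-\nabla u/p$, and let $S$ be the restriction of $\nabla^2u$ to $\nu^\perp$. Then
\[
|\nabla^2u|^2\geq|\nabla p|^2+\frac{(\tr S)^2}{n-1},\qquad \Delta_gu=\tr S-\langle\nabla p,\nu\rangle .
\]
Put $m=2\gamma-\theta/(s^2b)=E_0-X+\gamma$. By \eqref{grad},
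\[
\dv(2q\nabla u)=2\gamma p\tr S-2mp\langle\nabla p,\nu\rangle+\frac{2p^2}{s^2b}.
\]
Write $\mathbf z=\nabla p-mp\nu$. Minimizing over $\tr S$ gives
\begin{align}
\mathcal L&\geq|\mathbf z|^2+p^2\Big((n-1)(1-\gamma^2)-\lambda^2\theta^2+\frac2{s^2b}-m^2\Big)\notag\\
&=|\mathbf z|^2+p^2\big(X^2+2\gamma X+\Gamma-E_0^2\big)\notag\\
&=|\mathbf z|^2+w^2\big(2hy-K-E_0^2/f^2\big).\label{low}
\end{align}
The first equality uses $b=1-a+\gamma\theta$, and the second uses \eqref{Kid}.

By \eqref{grad} and the first identity in \eqref{alg},
\[
\nabla w=\frac{fE_0}L\,\mathbf z-w\Big(y-\frac{E_0^2}L\Big)\nu .
\]
Here $y-E_0^2/L>0$, because $E_0^2\leq X^2+2\gamma X<X^2+Q$. With $h_1=h(\rho)$, the triangle inequality and Young's inequality give
\[
2h_1w|\nabla w|\leq|\mathbf z|^2+w^2\Big(h_1^2\Big(\frac{fE_0}L\Big)^2+2h_1\Big(y-\frac{E_0^2}L\Big)\Big).
\]
Subtract this from \eqref{low} and use $h=L/f^2$. We obtain
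\[
\mathcal L-2h_1w|\nabla w|\geq-w^2\Big(K+2y(h_1-h)+\Big(\frac{fE_0}L\Big)^2(h_1-h)^2\Big).
\]
Proposition \ref{Ptwo} completes the proof.
\end{proof}

\subsection{Integration}

Let $j_\varepsilon(t)=t/\sqrt{t^2+\varepsilon^2}$. Since $q\geq0$,
\[
\int_Mj_\varepsilon(u)\dv(2q\nabla u)=-2\int_Mj_\varepsilon'(u)\,qp^2\leq0 .
\]
Let $\varepsilon\to0$, and use Bochner's formula $\int(\Delta_gu)^2=\int\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big)$. This gives
\begin{equation}\label{boch}
\mathcal E(u):=\int_M\big((\Delta_gu)^2-\lambda^2u^2\big)\geq\int_M\mathcal L .
\end{equation}

For $t\geq0$ define $\rho(t)$ by $V(\rho(t))=\m(\{w>t\})$. Since $w$ has compact support in $\Omega$, we have $\rho(t)\leq\rho(0)<R$. Let $w^\star(r)$ be the decreasing rearrangement of $w$ with respect to $\sigma\dd r$, so that $\rho(w^\star(r))\leq r$. Since $K$ is increasing and $\sigma K=(\sigma h)'$,
\[
\int_MK(\rho(w))\,w^2\leq\int_0^RK\,(w^\star)^2\sigma\dd r=\int_0^\infty2t\,h(\rho(t))\,\sigma(\rho(t))\dd t .
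\]
Apply \eqref{pt} at each point $x$ with $\rho=\rho(w(x))$. By \eqref{boch} and the coarea formula,
\begin{equation}\label{deficit}
\mathcal E(u)\geq\int_0^\infty2t\,h(\rho(t))\big(\Per(\{w>t\})-\sigma(\rho(t))\big)\dd t .
\end{equation}
Now \eqref{LG}, the bound $w\geq f_0|u|$ and Lemma \ref{LK} give
\[
\mathcal E(u)\geq(D_g-1)\int_0^RK\,(w^\star)^2\sigma\dd r\geq(D_g-1)K(0)\int_Mw^2\geq(D_g-1)\lambda^2\int_Mu^2 .
\]
By density, $\Lambda_g(\Omega)\geq D_g\lambda^2\geq D_g\Lambda_1(\Omega^\star)$. Taking $\Omega=\Omega^\star$ also shows that $\Lambda_1(\Omega^\star)=\lambda^2$.

\subsection{The case of equality}

Suppose that $\Lambda_g(\Omega)=\lambda^2$. Then $D_g=1$, so $M$ is the round sphere. Let $u$ be a first eigenfunction, and take $u_j\in C_c^\infty(\Omega)$ with $u_j\to u$ in $W^{2,2}$. Then $\mathcal E(u_j)\to0$. Since $F$ is Lipschitz, the transforms $w_j$ converge to $w=F(|u|,|\nabla u|)$ in $L^2$. Hence $\{w_j>t\}\to\{w>t\}$ in measure for almost every $t$.

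By \eqref{deficit}, Fatou's lemma and the lower semicontinuity of the perimeter, almost every non-null set $\{w>t\}$ is isoperimetric, and is therefore a cap. So, up to null sets, $\{w>0\}$ is a cap $C\subset\Omega$ of some radius $R'\leq R$.

The function $u$ vanishes outside $C$. It is therefore a first eigenfunction of the concentric cap of radius $R$, and is real analytic there. This forces $R'=R$. Thus $\Omega$ and $C$ differ by a null set, and they coincide if $\Omega$ is smooth. The converse is clear.\qed

\section{Large plates and the two-cap problem: proof of Theorem \ref{T2}}\label{S5}

\subsection{The reduction to two caps}

In this section $\lambda>0$ is a free parameter. Put
\[
x=-\varphi'/\varphi,\qquad z=\psi'/\psi,\qquad G=\sigma(x+z).
\]
Away from the zeros of $\varphi$,
\begin{equation}\label{ric}
(\sigma x)'=\sigma(\lambda+x^2),\qquad(\sigma z)'=\sigma(\lambda-z^2),\qquad\frac{{\rm d}G}{{\rm d}V}=2\lambda+x^2-z^2 .
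\end{equation}
If $G(r)=0$ for some $r>0$, then $\lambda^2$ is a clamped eigenvalue of the cap of radius $r$.

For $r_1\geq r_2\geq0$, let $\Lambda(r_1,r_2)$ be the minimum of
\[
\frac{\sum_{i=1}^2\int_0^{r_i}(\Delta u_i)^2\sigma\dd r}{\sum_{i=1}^2\int_0^{r_i}u_i^2\,\sigma\dd r}
\]
over radial $W^{2,2}$ functions with $u_i(r_i)=0$ and $(\sigma u_1')(r_1)=(\sigma u_2')(r_2)$. For $r_2=0$ this is the radial clamped problem on one cap. We use the following result.

\begin{proposition}[{\cite[Theorems 4.1 and 4.2 and their proofs]{Kr}}]\label{Pred}
Let $\Omega$ be a smooth domain, and let $u$ be a first eigenfunction. Define $r_1,r_2$ by $V(r_1)=\m(\{u>0\})$ and $V(r_2)=\m(\{u<0\})$, choosing the sign of $u$ so that $r_1\geq r_2$. Then $\Lambda_g(\Omega)\geq\Lambda(r_1,r_2)$. Equality requires equality in the L\'evy--Gromov inequality for almost all level sets of $u_+$ and $u_-$. For $\lambda^2=\Lambda(r_1,r_2)$, one of the following holds:
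\[
r_2=0\ \text{ and }\ G(r_1)=0;\qquad G(r_1)+G(r_2)=0;\qquad\varphi(r_1)=\varphi(r_2)=0 .
\]
\end{proposition}

The last alternative is the degenerate case of the determinant equation in \cite{Kr}.

Let $r_0$ be the first zero of $\varphi$. Let $R_\lambda$ be the first zero of $G$ after $r_0$, with $R_\lambda=\pi$ if there is none. By \eqref{ric}, $x>z>0$ on $(0,r_0)$, and $G$ increases there from $0$ to $+\infty$. On $(r_0,R_\lambda)$ we have $x<-z$, and $G$ increases from $-\infty$.

\subsection{Dimension four}

\begin{lemma}\label{L4}
Let $n=4$ and $\lambda\leq22/3$. If $0<r_2<r_0<r_1<R_\lambda$ and $G(r_2)=-G(r_1)$, then
\[
(x^2-z^2)(r_2)<(x^2-z^2)(r_1).
\]
\end{lemma}

\begin{proof}
We begin with bounds for $z$ and $x$. Since $\lambda\leq8$, the function $\lambda s/4$ is a subsolution of $z'+z^2+3\gamma z=\lambda$. Hence $z\geq\lambda s/4$ on $(0,\pi)$. Also $z<\sqrt\lambda$ on $(0,\pi/2]$, so $\sigma z$ increases there.

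Put $\mathcal R=4x/(\lambda s)$. By \eqref{ric}, $\mathcal R$ increases with $\lambda$ as long as $r<r_0$. For $\lambda=4$ we have $\varphi=c\,\varphi(0)$ and $\mathcal R=1/c$. Write $e=1-c$ and $\varphi/\varphi(0)=\sum_k\varphi_k(e/2)^k$. Then
\[
(k+1)(k+2)\varphi_{k+1}=(k(k+3)-\lambda)\varphi_k .
\]
For $4\leq\lambda\leq10$ this shows that $\varphi_k\geq0$ for all $k\geq2$. Therefore
\begin{equation}\label{ND}
\mathcal R\leq\frac{N_\lambda}{W_\lambda},\qquad N_\lambda=1-\frac{\lambda-4}6e,\qquad W_\lambda=1-\frac\lambda4e+\frac{\lambda(\lambda-4)}{48}e^2,
\end{equation}
provided that $e\leq1$ and $W_\lambda>0$.

Suppose that the lemma fails. From now on, functions written without an argument are evaluated at $r_2$, and $\sigma_1=\sigma(r_1)$. Dividing the reverse inequality by $G$ gives
\begin{equation}\label{fail}
G\big(\sigma^{-2}-\sigma_1^{-2}\big)\geq\frac{2z}\sigma+\frac{2z(r_1)}{\sigma_1}\geq\frac{2z}\sigma+\frac\lambda2 .
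\end{equation}
In particular $r_2<\pi/2$. Since $\sigma_1\leq1$, we get $x(1-\sigma^2)\geq z(1+\sigma^2)+\lambda\sigma/2$. Hence
\begin{equation}\label{N1}
\frac zx\leq\frac{1-s^6}{1+s^6},\qquad c^2\mathcal R\geq\frac{1+2s^2+s^6}{1+s^2+s^4}\geq1+\frac{s^2}3 .
\end{equation}
This excludes $\lambda\leq4$, for which $c^2\mathcal R\leq c$. So $\lambda>4$ and $r_0<\pi/2$.

\textit{Step 1: $c<0.41$.} We use \eqref{ND} with the parameter $22/3$, for which
\[
W_{22/3}-c^2N_{22/3}=e(78-173e+60e^2)/108 .
\]
This is positive for $0<e\leq0.55$, so $c^2\mathcal R\leq1$ in that range. On $0.55\leq e\leq0.59$ the function $\frac54W_{22/3}-c^2N_{22/3}$ is decreasing, and it exceeds $0.006$ at $e=0.59$. So there $c^2\mathcal R\leq5/4<1+s^2/3$. Both bounds contradict \eqref{N1}.

\textit{Step 2: $\lambda\leq50c/3$.} Let $r'=\min\{r_1,\pi/2\}$. The function $1/(\sigma x)$ is smooth across $r_0$, and its derivative is at most $-1/\sigma$. Also
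\[
-(\sigma x)(r')=|G(r')|+(\sigma z)(r')\geq G+\sigma z .
\]
We have $(\sigma^{-2})'=-6\gamma\sigma^{-2}$, and $\gamma/\sigma$ decreases on $(0,\pi/2]$. It follows that
\[
G\big(\sigma^{-2}-\sigma_1^{-2}\big)\leq\frac{6\gamma}\sigma\,G\int_{r_2}^{r'}\frac{{\rm d}r}{\sigma(r)}\leq\frac{6\gamma}\sigma\Big(\frac{x+z}x+\frac{x+z}{x+2z}\Big).
\]
By Step 1 and \eqref{N1}, $s^2>0.8319$ and $z/x<0.27$. So the last bracket is less than $2.1$. Comparing with \eqref{fail} gives
\[
\lambda\leq\frac{25.2\,c}{s^2(1+s^2)}\leq\frac{50c}3 .
\]

\textit{Step 3.} We use \eqref{ND} with the parameter $50c/3\in(4,7)$. Then $N_{50c/3}\leq1$ and
\[
W_{50c/3}=1-\tfrac{50}9c+\tfrac{1375}{108}c^2-\tfrac{350}{27}c^3+\tfrac{625}{108}c^4 .
\]
This polynomial is convex. At $c=0.41$ its derivative is negative and its value exceeds $0.1324$. Hence
\[
c^2\mathcal R\leq0.1681/0.1324<1.27<1+s^2/3,
\]
which contradicts \eqref{N1}.
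\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1} we may assume that $R>\pi/2$. The test function $\cos^2r$ on the hemisphere gives $\Lambda_1(\Omega^\star)\leq160/3<(22/3)^2$.

Let $r_1,r_2$ and $\lambda^2=\Lambda(r_1,r_2)$ be as in Proposition \ref{Pred}, and note that $V(r_1)+V(r_2)\leq V(R)$. If $\lambda>22/3$, then \eqref{conj} holds strictly. So assume that $\lambda\leq22/3$. We claim that
\begin{equation}\label{vol}
V(R_\lambda)\leq V(r_1)+V(r_2),\quad\text{with strict inequality if }r_2>0 .
\end{equation}
This is clear if $r_1\geq R_\lambda$, which includes the case $r_2=0$. Otherwise, Proposition \ref{Pred} leaves two possibilities: either $r_1=r_2=r_0$, or $r_2<r_0<r_1$ and $G(r_2)=-G(r_1)$.

For $t$ in the range of $-G$ on $(r_0,R_\lambda)$, define $\rho_2(t)<r_0<\rho_1(t)<R_\lambda$ by $G(\rho_2)=t=-G(\rho_1)$. By \eqref{ric} and Lemma \ref{L4}, the sum $V(\rho_1(t))+V(\rho_2(t))$ is strictly increasing in $t$. It tends to $2V(r_0)$ as $t\to\infty$, while $\rho_1(t)\to R_\lambda$ at the lower end of the range. This proves \eqref{vol} in both cases.

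Thus $R_\lambda\leq R<\pi$, and $\lambda^2$ is a clamped eigenvalue of the cap of radius $R_\lambda$. By domain monotonicity,
\[
\Lambda_g(\Omega)\geq\lambda^2\geq\Lambda_1(\Omega^\star).
\]
The second inequality is strict if $R_\lambda<R$, because eigenfunctions are analytic. So equality in \eqref{conj} forces $r_2=0$ and $r_1=R$. It also forces equality in the L\'evy--Gromov inequality for almost all sets $\{u>t\}$. Then $M$ is the round sphere and these sets are caps. Hence $\Omega$ is a cap.
\end{proof}

\subsection{The obstruction in higher dimensions}

\begin{proposition}\label{Pgap}
Let $n\geq5$ and $R\in(0,\pi)$. If $V(r_1)+V(r_2)=V(R)$ and $r_2>0$ is small enough, then $\Lambda(r_1,r_2)<\Lambda(R,0)$.
\end{proposition}

\begin{proof}
Let $\lambda^2=\Lambda(R,0)$, so that $G(R)=0$, and put $t=V(r_2)$. By \eqref{ric},
\[
G(r_1)+G(r_2)=\int_0^t(x^2-z^2)\dd V-\int_{V(R)-t}^{V(R)}(x^2-z^2)\dd V .
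\]
As $r\to0$, \eqref{ric} gives $x^2-z^2\sim4\lambda^3r^4/(n^3(n+2))$. So the first integral is asymptotic to a positive multiple of $t^{1+4/n}$. The second is $O(t^2)$, since $x(R)=-z(R)$. For $n\geq5$ and small $t$ we therefore have $0<-G(r_1)<G(r_2)$.

The functions
\[
u_i=\frac1{G(r_i)}\Big(\frac{\varphi}{\varphi(r_i)}-\frac{\psi}{\psi(r_i)}\Big),\qquad i=1,2,
\]
are admissible, with $(\sigma u_i')(r_i)=-1$. Integration by parts gives
\[
\sum_{i=1}^2\int_0^{r_i}\big((\Delta u_i)^2-\lambda^2u_i^2\big)\sigma\dd r=2\lambda\Big(\frac1{G(r_1)}+\frac1{G(r_2)}\Big)<0 .\qedhere
\]
\end{proof}

This is not a counterexample to \eqref{conj}. It shows that for $n\geq5$ the two-cap reduction alone cannot prove it. The argument of Section \ref{S4} stops at the hemisphere, because the contribution of the nodal set to \eqref{boch} has the sign of $\cot R$.

\begin{thebibliography}{99}

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, \emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. 78 (1995), 1--17.

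\bibitem{AL} M. S. Ashbaugh and R. S. Laugesen, \emph{Fundamental tones and buckling loads of clamped plates}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 383--402.

\bibitem{BBG} P. B\'erard, G. Besson and S. Gallot, \emph{Sur une in\'egalit\'e isop\'erim\'etrique qui g\'en\'eralise celle de Paul L\'evy--Gromov}, Invent. Math. 80 (1985), 295--308.

\bibitem{BD} D. Bucur and D. Daners, \emph{An alternative approach to the Faber--Krahn inequality for Robin problems}, Calc. Var. Partial Differential Equations 37 (2010), 75--86.

\bibitem{Ch} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{DSZ1} G. Dai, Y. Sun and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions four and five}, arXiv:2611.29957.

\bibitem{DSZ2} G. Dai, Y. Sun and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions six and higher}, arXiv:2612.19965.

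\bibitem{Kr} A. Krist\'aly, \emph{Lord Rayleigh's conjecture for vibrating clamped plates in positively curved spaces}, Geom. Funct. Anal. 32 (2022); arXiv:2204.11455. Numbering refers to the arXiv version.

\bibitem{KM} A. Krist\'aly and A. Mondino, \emph{Principal frequency of clamped plates on ${\sf RCD}(0,N)$ spaces: sharpness, rigidity and stability}, arXiv:2409.04337.

\bibitem{Mo} H. Mortazavi, \emph{Sharp Saint-Venant inequalities for clamped plates under tension and compression}, arXiv:2612.50271.

\bibitem{Na} N. S. Nadirashvili, \emph{Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. 129 (1995), 1--10.

\bibitem{Su} D. Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, arXiv:2611.11250.

\bibitem{Ta} G. Talenti, \emph{On the first eigenvalue of the clamped plate}, Ann. Mat. Pura Appl. 129 (1981), 265--280.

\bibitem{TZ} Tang and Zhang, \emph{Proof of the planar P\'olya--Szeg\H{o} buckling conjecture}, preprint, 2026; cited after \cite{Su} and \cite{Mo}.

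\end{thebibliography}

\end{document}
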